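\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\allowdisplaybreaks[1]

\begin{document}

\title{On the convergence of vortex membranes of the Euler-$\alpha$ model\\
to the skew mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Keywords:} vortex membrane; localized induction approximation;
skew mean curvature flow; Euler-$\alpha$; regularized Biot--Savart law.

\noindent\textbf{Mathematics Subject Classification:} 76B47, 35Q35, 53E10, 35Q55.

\begin{abstract}
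We justify the localized induction approximation for vortex membranes, that is,
vorticities supported on closed submanifolds of codimension two in $\R^n$,
$n\ge4$. The membranes move by the Euler-$\alpha$ equations, or by any law in a
general class of Biot--Savart laws regularized at the length $\alpha$. We first
prove estimates for the linearized motion that are uniform in $\alpha$. We then
show that, on the time scale $1/\log(1/\alpha)$, the membrane exists and
converges in every $C^s$ norm to the skew mean curvature flow, for as long as
that flow is smooth and embedded. No symmetry, smallness or analyticity is
assumed. The rate of convergence is $1/\log(1/\alpha)$, and it is optimal.
\end{abstract}

\section{Introduction}\label{sec:intro}

The incompressible Euler-$\alpha$ equations in $\R^n$ read
\begin{align}
&\frac{\partial v}{\partial\tau}+(u\cdot\nabla)v+v_j\nabla u_j+\nabla p=0,
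\label{eq:EulerAlpha}\\
&v=(1-\alpha^2\Delta)u,\qquad \nabla\cdot u=0.\notag
\end{align}
Here $\tau$ is the time, $v$ and $u$ are the velocity and the filtered velocity,
$p$ is a pressure, $\alpha>0$ is a length, and repeated indices are summed. The
system was derived in \cite{HMR}. It is also the inviscid case of the equations
of second-grade fluids \cite{DF}, and it reduces to the Euler equations when
$\alpha=0$. The vorticity two-form of $v$ is carried by the smoother field $u$.
For this reason very singular vorticities have a meaningful evolution under
\eqref{eq:EulerAlpha}; see \cite{OS} for measures in the plane, \cite{BLT} for
planar vortex sheets, and \cite{HNP} for computations with filaments and sheets.

A vorticity supported on a curve in $\R^3$ induces an infinite velocity on that
curve. If the Biot--Savart integral is cut off at the length $\alpha$, its
leading part is a multiple of $\log(1/\alpha)$ times the curvature, in the
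binormal direction. Keeping only this part is the \emph{localized induction
approximation} \cite{DaRios,AH}, and it leads to the binormal flow. The
assertion that thin vortex tubes follow this flow is known as the vortex
filament conjecture; see \cite{JS} for a conditional result for the Euler
equations. For smooth regularized kernels, such as that of Rosenhead \cite{Ros},
the filament equation with fixed $\alpha$ was solved in \cite{BB,BG}.

In dimension $n\ge4$ the place of filaments is taken by \emph{vortex membranes},
which are closed oriented submanifolds of codimension two. The counterpart of
the binormal flow is the skew mean curvature flow
\begin{equation}\label{eq:SMCF}
\Pi\,\frac{\partial F}{\partial t}=JH,
\end{equation}
where $F$ parametrizes the membrane, $H$ is its mean curvature vector, $\Pi$ is
the projection onto the normal plane, and $J$ is the rotation by $\pi/2$ in that
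plane. This Hamiltonian flow \cite{HV} is a quasilinear Schr\"odinger system. It
has a unique local smooth solution for every smooth closed initial submanifold
\cite[Theorem 1.1]{Song} (see \cite{HT} for rough data), and it may collapse in
finite time \cite{KY}. It also arises from the Gross--Pitaevskii equation, a
connection proved for spheres in \cite{Jer}.

The hydrodynamic meaning of \eqref{eq:SMCF} is due to Shashikanth \cite{Sha},
for $n=4$, and to Khesin \cite{Khe}, for all $n$. They showed that the truncated
Biot--Savart integral of a membrane diverges like a multiple of
$\log(1/\alpha)JH$. This is a statement about one membrane at one instant. It
leaves open whether a membrane which actually moves with the regularized
velocity follows \eqref{eq:SMCF}, and even whether it stays smooth on the
relevant time scale. The difficulty is that the neglected part of the velocity,
although smaller by a logarithm, contains as many derivatives as the part that
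is kept. To the best of our knowledge these questions have not been answered,
and in this paper we answer both in the affirmative. Our result concerns the
regularized laws, with the vorticity supported exactly on the membrane. We make
no claim about thick vortex cores for the Euler equations themselves.

The closest earlier work is that of del Pino, Juneman, Musso and Wei
\cite{dPJMW}. In their construction of Gross--Pitaevskii filaments in $\R^3$
they solve the binormal flow with a finite-part Biot--Savart correction. They
write the curve as a normal graph, use the skew-adjointness of the principal
part, and apply a Nash--Moser iteration, which gives a logarithmic rate. We use
the same three devices. Their argument also rests on a constant-speed
parametrization, in which the metric of the curve is flat and the principal
part has constant coefficients. There is no such parametrization for a
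membrane. Its metric is curved and is one of the unknowns, and the commutator of
the linearized operator with a derivative loses regularity. Nor can Sobolev
norms be defined by powers of that operator, since it is not elliptic uniformly
in $\alpha$. We deal with this by splitting the kernel into pieces that live at
a single length scale. We show that each piece commutes with the
Laplace--Beltrami operator of the moving membrane up to an operator of order
two, instead of three, uniformly in the scale.

The paper is organized as follows. In Section \ref{sec:membranes} we write down
the membrane equation and state the main result, Theorem \ref{thm:main}. In
Section \ref{sec:velocity} we expand and linearize the velocity of a membrane.
In Section \ref{sec:convergence} we prove the theorem, identify the first
correction to \eqref{eq:SMCF}, and show by the example of round spheres that the
rate cannot be improved. In the Appendix we check that moving membranes are weak
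solutions of \eqref{eq:EulerAlpha}.

Throughout, a unit of length is fixed, $0<\alpha\le1/2$, and
\begin{equation*}
d=n-2,\qquad \eps=\frac{4\pi}{\log(1/\alpha)},\qquad \tau=\eps t .
\end{equation*}
Constants denoted by $C$ or $C_s$ do not depend on $\alpha$.

\section{Vortex membranes}\label{sec:membranes}

In this section we introduce the equation of motion and state the convergence
theorem. Let $M$ be a closed oriented manifold of dimension $d$, not necessarily
connected, and let $F:M\to\R^n$ be a smooth embedding. We denote by $g$, $\mu$
and $A$ the induced metric, volume measure and second fundamental form, and we
set $H=\Delta_gF$. We regard $\Pi(x)$ and $J(x)$ as $n\times n$ matrices which
vanish on the tangent space at $x$. Thus $J$ is antisymmetric, and its sign is
fixed by
\begin{equation}\label{eq:J}
Jb\cdot c=\det(b,c,a_1,\dots,a_d),\qquad b,c\in\R^n,
\end{equation}
where $a_1,\dots,a_d$ is a positive orthonormal basis of the tangent space. For
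$x,y\in M$ we always write
\begin{equation*}
z=F(x)-F(y),\qquad \rho=\tfrac12|z|^2 .
\end{equation*}
Note that $\Pi(x)z$, $\Pi(y)z$ and $J(y)z$ are $O(|z|^2)$.

Let $G(z)=|z|^{-d}/(d\,|S^{n-1}|)$ be the fundamental solution of $-\Delta$. A
membrane of unit circulation has the vorticity
$q_{ij}=\partial_jv_i-\partial_iv_j=F_*(J_{ij}\mu)$, and its velocities are (cf.\
\cite[Theorem 4.1]{Khe})
\begin{equation}\label{eq:vu}
v(X)=-\int_MJ(y)\nabla G(X-F(y))\,d\mu(y),\qquad
u(X)=-\int_MJ(y)\nabla K^\alpha(X-F(y))\,d\mu(y),
\end{equation}
where $K^\alpha=(1-\alpha^2\Delta)^{-1}G$. More generally, we allow any kernel
\begin{equation*}
K^\alpha(z)=G(z)\,w(|z|/\alpha),\qquad w\in C^\infty(0,\infty),
\end{equation*}
such that, for some $\kappa>0$ and all $j\ge0$,
\begin{equation}\label{eq:w}
|(b\partial_b)^jw(b)|\le C_jb^{\kappa}\quad(b\le1),\qquad
|(b\partial_b)^j(w(b)-1)|\le C_jb^{-\kappa}\quad(b\ge1).
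\end{equation}
The Euler-$\alpha$ kernel is of this type. Indeed, by the Fourier transform,
\begin{equation}\label{eq:heat}
(1-\alpha^2\Delta)^{-1}G(z)=\int_0^\infty\bigl(1-e^{-\sigma/\alpha^2}\bigr)
(4\pi\sigma)^{-n/2}e^{-|z|^2/4\sigma}\,d\sigma ,
\end{equation}
which gives
$w(b)=\Gamma(d/2)^{-1}\int_0^\infty(1-e^{-b^2/4\sigma})e^{-\sigma}
\sigma^{d/2-1}d\sigma$. Since
$|(\zeta\partial_\zeta)^j(1-e^{-\zeta})|\le C_j\zeta^{1/4}$ and
$|(\zeta\partial_\zeta)^je^{-\zeta}|\le C_j\zeta^{-1/4}$ for $\zeta>0$,
\eqref{eq:w} holds with $\kappa=1/2$. The class also contains the Rosenhead
kernel, for which $w(b)=(1+b^{-2})^{-d/2}$, and every smooth radial cut-off of
$\nabla G$ at the length $\alpha$.

The membrane moves with the velocity that it induces on itself. In the rescaled
time $t$ this is the equation
\begin{equation}\label{eq:membrane}
\Pi\Bigl(\frac{\partial F}{\partial t}-\eps\,U^\alpha[F]\Bigr)=0,\qquad
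U^\alpha[F](x)=-\int_MJ(y)\nabla K^\alpha(z)\,d\mu(y).
\end{equation}
The integrand is $O(|z|^{\kappa-d})$ near $y=x$, so the integral converges
absolutely. By a solution of \eqref{eq:SMCF} or \eqref{eq:membrane} we mean a
family of embeddings of class $C^1([0,T];C^\infty(M;\R^n))$. Both equations are
invariant under time-dependent reparametrizations of $M$. The following result
is proved in the Appendix.

\begin{proposition}\label{prop:weak}
Let $K^\alpha=(1-\alpha^2\Delta)^{-1}G$ and let $F$ solve \eqref{eq:membrane}.
Then the fields \eqref{eq:vu} satisfy $v\in L^{3/2}_{loc}$ and
$u\in C^0\cap W^{1,3}_{loc}$, and they solve \eqref{eq:EulerAlpha} weakly on
$0\le\tau\le\eps T$. That is, for every divergence free
$\zeta\in C_c^\infty(\R^n;\R^n)$,
\begin{equation}\label{eq:weak}
\frac{d}{d\tau}\int v\cdot\zeta\,dX
=\int\bigl(v\cdot(u\cdot\nabla)\zeta-v\cdot(\zeta\cdot\nabla)u\bigr)\,dX .
\end{equation}
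\end{proposition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\ge4$, let $w$ satisfy \eqref{eq:w}, and let $F_0$ be a solution of the
skew mean curvature flow \eqref{eq:SMCF} on $[0,T]$. There exists
$\bar\alpha=\bar\alpha(F_0,w,T)>0$ such that, for all $\alpha\le\bar\alpha$,
equation \eqref{eq:membrane} has a solution $F^\alpha$ on $[0,T]$ with
$F^\alpha(0)=F_0(0)$. This solution is unique up to reparametrization. If it is
parametrized as a normal graph over $F_0$, then for every $s\ge0$
\begin{equation}\label{eq:rate}
\sup_{0\le t\le T}\Bigl(\|F^\alpha-F_0\|_{C^s(M)}
+\|\partial_t(F^\alpha-F_0)\|_{C^s(M)}\Bigr)\le\frac{C_s}{\log(1/\alpha)} .
\end{equation}
Moreover, $\eps^{-1}(F^\alpha-F_0)$ converges in $C^1([0,T];C^\infty)$, as
$\alpha\to0$. Its limit vanishes at $t=0$ and solves the linearization of
\eqref{eq:SMCF} about $F_0$, forced by the finite part $\Pi B[F_0]$ of the
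Biot--Savart integral given by Proposition \ref{prop:expansion}.
\end{theorem}

By \cite{Song}, the theorem applies to every smooth closed oriented embedded
initial membrane, with $T$ any time before the flow \eqref{eq:SMCF} becomes
singular or meets itself.

We will need the following variation formula. For matrices we write
$J:\Omega=J_{ij}\Omega_{ij}$ and $(\diver\Omega)_i=\partial_j\Omega_{ij}$.

\begin{lemma}\label{lem:variation}
Let $\Omega$ be a smooth antisymmetric matrix field on $\R^n$. The derivative of
$F\mapsto\frac12\int_MJ:\Omega(F)\,d\mu$ in the direction $\psi:M\to\R^n$ is
$\int_MJ\psi\cdot(\diver\Omega)(F)\,d\mu$.
\end{lemma}

\begin{proof}
Let $\beta=\frac12\Omega_{ij}\,\iota_{\partial_i}\iota_{\partial_j}
\mathrm{vol}$, a $d$-form on $\R^n$. By \eqref{eq:J} the functional equals
$\int_MF^*\beta$. By the formulas of Cartan and Stokes its derivative is
$\int_MF^*(\iota_\psi d\beta)$. Since
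$d\beta=-\iota_{\diver\Omega}\mathrm{vol}$, the claim follows from \eqref{eq:J}.
\end{proof}

\section{The velocity and its linearization}\label{sec:velocity}

In this section $F_0\in C^1([0,T];C^\infty)$ is an arbitrary family of
embeddings, which need not solve any equation. We study \eqref{eq:membrane} for
normal graphs over $F_0$.

The normal bundle of a closed oriented submanifold of $\R^n$ has zero Euler
class \cite[Corollary 11.4]{MS}. Being an oriented plane bundle in our case, it
is trivial. We choose a positive orthonormal normal frame for $F_0(0)$, write it
as an $n\times2$ matrix $\nu$, and extend it in time by solving
$\partial_t\nu=[\partial_t\Pi_0,\Pi_0]\nu$, where $\Pi_0$ is the normal
projection of $F_0$. We then set
\begin{equation*}
F=F_0+\nu f,\qquad f\in C^1([0,T];C^\infty(M;\R^2)).
\end{equation*}

We fix a background metric $g_*$ on $M$ and use the norms
\begin{equation*}
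\|\varphi\|_s=\|(1-\Delta_{g_*})^{s/2}\varphi\|_{L^2},\qquad
\|\eta\|_{T,s}=\sup_{0\le t\le T}\|\eta(t)\|_s,\qquad
|f|_s=\|f\|_{T,s}+\|\partial_tf\|_{T,s},
\end{equation*}
where $s\ge0$ is an integer. We assume that
\begin{equation}\label{eq:small}
|f|_r\le\delta,\qquad\text{and we write}\qquad [f]_s=1+|f|_{r+s}.
\end{equation}
Here $r$ is a large even integer depending only on $n$. The number
$\delta\in(0,1]$ is so small that the maps $F(t)$ are uniformly bi-Lipschitz
embeddings, whose tangent spaces are uniformly transversal to the range of
$\nu$. By interpolation,
\begin{equation}\label{eq:interp}
[f]_i[f]_j\le C[f]_{i+j},\qquad
[f]_i\|\varphi\|_j\le C\bigl(\|\varphi\|_{i+j}+[f]_{i+j}\|\varphi\|_0\bigr).
\end{equation}

We call a function $a$ on $M$ or on $M\times M$, depending on $f$, \emph{tame}
if $\|a\|_{C^s}\le C_s[f]_s$ for all $s$. We call a linear operator $R$
\emph{tame of order $l$} if, for all $s$,
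\begin{equation*}
\|R\varphi\|_s\le C_s\bigl(\|\varphi\|_{s+l}+[f]_{s+l}\|\varphi\|_0\bigr).
\end{equation*}
The constants must be uniform in $t$, $f$, $\alpha$, and in the scale $\lambda$
introduced below. By \eqref{eq:interp} and the chain rule, smooth functions of
tame functions are tame, and multiplication by a tame function is tame of order
zero. Also by \eqref{eq:interp}, tame operators can be composed, with their
orders adding, \emph{without changing $r$}. A derivative of a tame function is
tame after an increase of $r$, and so is the image of a constant under a tame
operator. We make such increases only a fixed number of times.

Finally, we call a map $f(t)\mapsto a[f(t)]$ \emph{regular} if it is twice
continuously differentiable and
\begin{equation}\label{eq:regular}
\|a'[f]h\|_s\le C\|h\|_{s+r},\qquad \|a''[f](h,h)\|_s\le C\|h\|_{s+r}^2,
\end{equation}
where $C$ depends only on $s$ and on a bound for $\|f(t)\|_{s+r}$.

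The next lemma describes integral operators that live at a single scale.

\begin{lemma}\label{lem:scale}
There is $\lambda_0=\lambda_0(F_0)\in(0,1]$ with the following property. Let $k$
be smooth and supported in $[1/2,2]$, let $j\in\{0,1,2\}$, and let $E(x,y)$ be a
tame matrix function with $E=O(|z|^{2j})$. For $0<\lambda\le\lambda_0$ set
\begin{equation*}
T_\lambda[k,E]\varphi(x)=\lambda^{-d-2j}\int_Mk(\rho/\lambda^2)E(x,y)
\varphi(y)\,d\mu(y).
\end{equation*}
Then $T_\lambda[k,E]$ is tame of order zero, and
\begin{equation}\label{eq:scale}
T_\lambda[k,E]\varphi(x)
=\Bigl(\int_{T_xM}k(|\xi|^2/2)E^{(2j)}(x,\xi)\,d\xi\Bigr)\varphi(x)
+\lambda^2R_\lambda\varphi(x),
\end{equation}
where $R_\lambda$ is tame of order two. Here $E^{(2j)}(x,\cdot)$ is the Taylor
term of degree $2j$ of $E(x,\cdot)$ at $x$, and $|\xi|$ and $d\xi$ are taken
with respect to $g(x)$. The constants in the $H^s$ estimates are at most
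$C_s\|k\|_{C^{s+2}}$.
\end{lemma}

\begin{proof}
Cover $M$ by finitely many coordinate balls whose triples lie in charts. The
integrand vanishes unless $|z|\le2\lambda$. So, if $\lambda_0$ is small and $x$
is in one of the balls, we may substitute $y=x+\lambda\xi$, with $\xi$ in a
fixed ball centered at the origin. Define
\begin{equation*}
Z(\lambda,x,\xi)=\int_0^1DF(x+\theta\lambda\xi)\xi\,d\theta,\qquad
\hat E(\lambda,x,\xi)=\lambda^{-2j}E(x,x+\lambda\xi).
\end{equation*}
Then $\rho/\lambda^2=|Z|^2/2$. By Taylor's formula with integral remainder,
$\hat E$ is smooth for $|\lambda|\le\lambda_0$, including $\lambda=0$. We obtain
\begin{equation}\label{eq:local}
T_\lambda[k,E]\varphi(x)=I(\lambda,x):=\int\mathcal A(\lambda,x,\xi)
\varphi(x+\lambda\xi)\,d\xi,\qquad
\mathcal A=k(|Z|^2/2)\,\hat E\,\sqrt{\det g(x+\lambda\xi)} .
\end{equation}
The $C^i$ norm of $\mathcal A$, in all of its variables, is at most
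$C_i\|k\|_{C^i}[f]_i$. By the Leibniz rule and Minkowski's inequality, a
derivative of $I$ of order $l$ in $(\lambda,x)$ is therefore bounded in $L^2_x$
by $C\|k\|_{C^l}\sum_{i\le l}[f]_i\|\varphi\|_{l-i}$. Together with
\eqref{eq:interp}, this proves the first claim.

Next, $\mathcal A(-\lambda,x,-\xi)=\mathcal A(\lambda,x,\xi)$, so $I$ is even in
$\lambda$. Hence
\begin{equation}\label{eq:taylor}
I(\lambda,x)=I(0,x)+\lambda^2\int_0^1(1-\theta)\,
(\partial_\lambda^2I)(\theta\lambda,x)\,d\theta .
\end{equation}
The term $I(0,x)$ is the first term in \eqref{eq:scale}. The bound above, with
$l\le s+2$, shows that the integral is tame of order two.
\end{proof}

We now decompose the kernel. Fix $\chi\in C_c^\infty(1,2)$ with
$\int\chi(\varrho)\,d\varrho/\varrho=1$, and define $k_b$, for $0<b\le\infty$,
by
\begin{equation*}
k_b(\varrho^2/2)=\frac{\varrho^{-d}\,w(b\varrho)\chi(\varrho)}{d\,|S^{n-1}|},
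\qquad w(\infty)=1 .
\end{equation*}
Since $\int_0^\infty\chi(|z|/\lambda)\,d\lambda/\lambda=1$, we have
\begin{equation}\label{eq:decomp}
K^\alpha(z)=\int_0^{\lambda_0}\lambda^{-d}k_{\lambda/\alpha}(\rho/\lambda^2)
\frac{d\lambda}{\lambda}+K^\alpha_{far}(z).
\end{equation}
The kernel $K^\alpha_{far}$ vanishes for $|z|\le\lambda_0$. It is bounded in
$C^\infty(\R^n)$, and converges there as $\alpha\to0$. By \eqref{eq:w},
\begin{equation}\label{eq:weights}
\|k_{\lambda/\alpha}\|_{C^s}\le C_s\,\omega(\lambda),\qquad
\omega(\lambda):=\min\{1,(\lambda/\alpha)^\kappa\},\qquad
\eps\int_0^{\lambda_0}\omega(\lambda)\frac{d\lambda}{\lambda}\le C,
\end{equation}
and $\|k_b-k_\infty\|_{C^s}\le C_sb^{-\kappa}$ for $b\ge1$. Thus $\eps U^\alpha$
is an average of single-scale velocities, with bounded total weight. We write
$U_\lambda$ for the velocity in \eqref{eq:membrane} with $K^\alpha$ replaced by
$\lambda^{-d}k(\rho/\lambda^2)$.

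The leading term in the next proposition is the one computed in \cite{Sha,Khe}.
We also need uniform control of the remainder.

\begin{proposition}\label{prop:expansion}
We have $U^\alpha[F]=\eps^{-1}JH+B^\alpha[F]$, where $B^\alpha[F]$ is tame and
regular, uniformly in $\alpha$. As $\alpha\to0$, $B^\alpha[F]$ converges in
$C([0,T];C^\infty)$ to a limit $B[F]$.
\end{proposition}

\begin{proof}
We have $U_\lambda=-T_\lambda[k',E]1$, with $E=J(y)z$ and $j=1$. Expanding
$F(x)$ about $y$ gives $E^{(2)}(x,\xi)=\frac12J(x)A_x(\xi,\xi)$. By
\eqref{eq:scale} and an integration by parts,
\begin{equation*}
U_\lambda=c(k)JH-\lambda^2R_\lambda1,\qquad
c(k)=-\frac1{2d}\int_{\R^d}k'(|\xi|^2/2)|\xi|^2d\xi
=\frac12\int_{\R^d}k(|\xi|^2/2)\,d\xi .
\end{equation*}
Since $|S^{d+1}|=2\pi|S^{d-1}|/d$, we get $c(k_\infty)=1/4\pi$. Therefore
\begin{equation*}
\int_0^{\lambda_0}c(k_{\lambda/\alpha})\frac{d\lambda}{\lambda}-\frac1\eps
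=\int_0^1c(k_b)\frac{db}{b}
+\int_1^{\lambda_0/\alpha}\Bigl(c(k_b)-\frac1{4\pi}\Bigr)\frac{db}{b}
+\frac{\log\lambda_0}{4\pi},
\end{equation*}
which is bounded and converges as $\alpha\to0$. The field $B^\alpha$ is the sum
of three terms: this number times $JH$, the integral
$-\int_0^{\lambda_0}(R_\lambda1)\,\lambda\,d\lambda$ with
$k=k_{\lambda/\alpha}$, and the velocity induced by $K^\alpha_{far}$. Each term
is tame and converges, the second by dominated convergence.

In \eqref{eq:local} the amplitude $\mathcal A$ is now built, by smooth functions
and integrals over segments, from a fixed number of derivatives of $F$, and no
negative power of $\lambda$ appears. We may thus differentiate \eqref{eq:local}
and \eqref{eq:taylor} twice with respect to $f$. This shows that $U_\lambda$ and
$R_\lambda1$ satisfy \eqref{eq:regular}, with constants $C\omega(\lambda)$. The
other two terms of $B^\alpha$ are clearly regular.
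\end{proof}

Since $\R^n$ is the direct sum of the range of $\nu$ and the tangent space of
$F$, there are a unique $\R^2$-valued function $\Phi(f)$ and a unique vector
field $Y$ on $M$ such that
\begin{equation}\label{eq:Phi}
\partial_tF-\eps U^\alpha[F]=\nu\,\Phi(f)+dF(Y).
\end{equation}
Equation \eqref{eq:membrane} is equivalent to $\Phi(f)=0$. Because
$\partial_tF=\nu\partial_tf+\partial_tF_0+(\partial_t\nu)f$, we have
\begin{equation}\label{eq:N}
\Phi(f)=\partial_tf-N[f],
\end{equation}
where $N$ and $Y$ depend only on $t$ and $f(t)$. By Proposition
\ref{prop:expansion}, both are tame and regular.

Let
\begin{equation*}
Q=(\nu^T\Pi\nu)^{1/2},\qquad e=\Pi\nu Q^{-1}.
\end{equation*}
The columns of $e$ form a positive orthonormal normal frame of $F$, and
$e^T\nu=Q$. We identify $\R^2$ with $\mathbb C$ and write $\ii$ also for the
$2\times2$ matrix of the rotation by $\pi/2$, so that $J=e\,\ii\,e^T$. The
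following proposition is the main step of the paper.

\begin{proposition}\label{prop:linear}
Let $f$ satisfy \eqref{eq:small}, and put $\varphi=Qh$. Then
\begin{equation}\label{eq:linear}
Q\,\Phi'(f)h=\partial_t\varphi-\partial_Y\varphi-\ii L\varphi+R\varphi,\qquad
L=\eps\int_0^{\lambda_0}L_\lambda\frac{d\lambda}{\lambda},
\end{equation}
where $R$ is real-linear and tame of order zero. Each $L_\lambda$ is
complex-linear and symmetric in $L^2(\mu)$, and it is bounded on every $H^s$
when $\lambda$ is fixed. The operators $L_\lambda$ and $[\Delta_g,L_\lambda]$
are tame of order two, with constants $C_s\omega(\lambda)$. In particular, $L$
and $[\Delta_g,L]$ are tame of order two.
\end{proposition}

\begin{proof}
We write $DU[\psi]$ for the derivative of a velocity $U[F]$ in the direction
$\psi$. Differentiating \eqref{eq:Phi} in the direction $\nu h$ and applying
$e^T$, which annihilates tangent vectors, we obtain
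\begin{equation*}
Q\,\Phi'(f)h=e^T(\partial_t-\partial_Y)(\nu h)-\eps\,e^TDU^\alpha[\nu h].
\end{equation*}
The first term equals
$(\partial_t-\partial_Y)\varphi-((\partial_t-\partial_Y)e)^T\nu Q^{-1}\varphi$.
Next, $\nu h=e\varphi+dF(V)$, where the vector field $V$ is a tame matrix
applied to $\varphi$. By invariance under reparametrization,
$DU^\alpha[dF(V)]=\partial_VU^\alpha$. This contributes to $R$, because
$\eps U^\alpha$ is tame. It remains to study $\eps\,e^TDU^\alpha[e\varphi]$,
which we do for each piece of \eqref{eq:decomp}.

Let $K$ be a smooth kernel, and fix $X,c\in\R^n$. The $c$-component of the
velocity induced at $X$ is $\frac12\int J:\Omega(F)\,d\mu$, where
$\Omega_{ij}(X')=(c_i\partial_{X'_j}-c_j\partial_{X'_i})K(X-X')$. Applying Lemma
\ref{lem:variation}, and then varying the point $X=F(x)$ as well, we find
\begin{equation}\label{eq:DU}
DU[\psi](x)=-\int_MJ(y)\nabla^2K(z)\,d\mu(y)\;\psi(x)
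+\int_M\bigl(\Delta K\,I-\nabla^2K\bigr)(z)\,J(y)\psi(y)\,d\mu(y).
\end{equation}
For $K=K^\alpha_{far}$ this operator is tame of order zero. For
$K=\lambda^{-d}k(\rho/\lambda^2)$ we have
\begin{equation*}
\nabla^2K=\lambda^{-d-2}k'I+\lambda^{-d-4}k''zz^T,\qquad
\Delta K\,I-\nabla^2K=\lambda^{-d-2}aI-\lambda^{-d-4}k''zz^T,
\end{equation*}
where $a(\sigma)=(n-1)k'(\sigma)+2\sigma k''(\sigma)$, and all profiles are
evaluated at $\rho/\lambda^2$.

In $e^TDU_\lambda[e\varphi]$, the terms containing $zz^T$ involve the matrices
\begin{equation*}
\bigl(e(x)^TJ(y)z\bigr)\bigl(z^Te(x)\bigr)\qquad\text{and}\qquad
\bigl(e(x)^Tz\bigr)\bigl(z^Te(y)\bigr)\ii .
\end{equation*}
Both are $O(|z|^4)$. By Lemma \ref{lem:scale} with $j=2$, these terms are tame
of order zero. With $W(x,y)=e(x)^Te(y)$, and using
$W\ii W^T=(\det W)\ii$, the two remaining terms are
\begin{equation}\label{eq:two}
-\lambda^{-d-2}\int_Mk'\det W\,d\mu(y)\;\ii\varphi(x)
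+\lambda^{-d-2}\int_Ma\,W\,\ii\varphi(y)\,d\mu(y).
\end{equation}
Since $e^Te=I$, we have $W(x,x)=I$, and the first derivatives of $W$ on the
diagonal are multiples of $\ii$. Hence
\begin{equation*}
\det W=1+O(|z|^2),\qquad W=m+O(|z|^2),\qquad m:=\tfrac12(W-\ii W\ii).
\end{equation*}
The matrix $m$ commutes with $\ii$, so it is a complex number. It satisfies
$m(x,x)=1$ and $m(y,x)=\overline{m(x,y)}$. By Lemma \ref{lem:scale} with $j=1$,
replacing $\det W$ by $1$ and $W$ by $m$ changes \eqref{eq:two} by a tame
operator of order zero. By \eqref{eq:scale}, the function
$\lambda^{-d-2}\int k'\,d\mu$ differs from $\lambda^{-2}\beta$ by a tame
function, where $\beta=\int_{\R^d}k'(|\xi|^2/2)\,d\xi$. So, up to a tame
operator of order zero, \eqref{eq:two} equals $\ii L_\lambda\varphi$, with
\begin{equation*}
L_\lambda\varphi(x)=\lambda^{-d-2}\int_Ma(\rho/\lambda^2)\,m(x,y)\varphi(y)
\,d\mu(y)-\lambda^{-2}\beta\,\varphi(x).
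\end{equation*}
This operator is complex-linear and symmetric, and it is bounded for fixed
$\lambda$. An integration by parts gives
$\int_{\R^d}a(|\xi|^2/2)\,d\xi=(n-1)\beta-d\beta=\beta$. Hence, by
\eqref{eq:scale}, the terms of size $\lambda^{-2}$ cancel and $L_\lambda$ is
tame of order two.

We turn to the commutator. Its kernel with respect to $\mu$ is
$\lambda^{-d-2}(\Delta_x-\Delta_y)\bigl(a(\rho/\lambda^2)m\bigr)$, which equals
$\lambda^{-d-6}a''E_2+\lambda^{-d-4}a'E_1+\lambda^{-d-2}aE_0$, where
\begin{align*}
E_2&=m\bigl(|\nabla_x\rho|^2-|\nabla_y\rho|^2\bigr),\\
E_1&=m(\Delta_x\rho-\Delta_y\rho)
+2\bigl(\nabla_x\rho\cdot\nabla_xm-\nabla_y\rho\cdot\nabla_ym\bigr),\\
E_0&=\Delta_xm-\Delta_ym ,
\end{align*}
and all operations refer to the metric $g$. We claim that $E_j=O(|z|^{2j})$.
Indeed, $|\nabla_x\rho|^2=|z|^2-|\Pi(x)z|^2$, and likewise in $y$, so
$E_2=O(|z|^4)$. Next,
\begin{equation*}
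\Delta_x\rho-\Delta_y\rho=(H(x)+H(y))\cdot z=O(|z|^2).
\end{equation*}
Finally, in coordinates, $\nabla_x\rho=x-y+O(|z|^2)$ and
$\nabla_y\rho=y-x+O(|z|^2)$. Therefore
\begin{equation*}
\nabla_x\rho\cdot\nabla_xm-\nabla_y\rho\cdot\nabla_ym
=(x-y)^i(\partial_{x^i}+\partial_{y^i})m+O(|z|^2)=O(|z|^2),
\end{equation*}
because $m$ is constant on the diagonal. This proves the claim. Lemma
\ref{lem:scale} now gives
\begin{equation*}
[\Delta_g,L_\lambda]=\lambda^{-2}\bigl(T_\lambda[a'',E_2]+T_\lambda[a',E_1]
+T_\lambda[a,E_0]\bigr)=\lambda^{-2}\vartheta(x)+\tilde R_\lambda,
\end{equation*}
where $\tilde R_\lambda$ is tame of order two, and the function $\vartheta$
depends on $k$ and $F$ but not on $\lambda$. Keep $k$ and $F$ fixed, apply this
identity to the constant function $1$, and let $\lambda\to0$. The left-hand side
is $\Delta_gL_\lambda1$, which stays bounded in $L^2$ because $L_\lambda$ is
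tame of order two. The function $\tilde R_\lambda1$ stays bounded as well. Hence
$\vartheta=0$ for every profile $k$, and $[\Delta_g,L_\lambda]$ is tame of order
two.

All the constants above are bounded by a multiple of some $C^s$ norm of $k$. We
take $k=k_{\lambda/\alpha}$, multiply by $\eps\,d\lambda/\lambda$, and integrate
using \eqref{eq:weights}. Differentiation under this integral is justified by
the bounds on $U_\lambda$ from the proof of Proposition \ref{prop:expansion}.
\end{proof}

\section{Convergence to the skew mean curvature flow}\label{sec:convergence}

In this section we prove Theorem \ref{thm:main} and show that its rate is
optimal. We first solve the linearized equation, with $F_0$ still arbitrary.

\begin{proposition}\label{prop:inverse}
Let $f$ satisfy \eqref{eq:small} and let $\eta\in C([0,T];C^\infty)$. There is a
unique $h\in C^1([0,T];C^\infty)$ such that $\Phi'(f)h=\eta$ and $h(0)=0$. It
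satisfies
\begin{equation}\label{eq:L2}
\|h(t)\|_0\le C\int_0^t\|\eta(t')\|_0\,dt'
\end{equation}
and, for every even $s$,
\begin{equation}\label{eq:tameinv}
|h|_s\le C_s\bigl(\|\eta\|_{T,s+2}+[f]_{s+2}\|\eta\|_{T,0}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:linear}, the equation for $\varphi=Qh$ is
\begin{equation}\label{eq:phi}
\partial_t\varphi=\partial_Y\varphi+\ii L\varphi-R\varphi+Q\eta .
\end{equation}
We begin with a priori estimates. The operator $\ii L$ is antisymmetric in
$L^2(\mu)$, while $\diver_gY$ and $\partial_t\log\sqrt{\det g}$ are bounded.
Hence, for every smooth $\psi$,
\begin{equation}\label{eq:energy}
\frac{d}{dt}\|\psi\|_{L^2(\mu)}^2\le C\|\psi\|_0^2
+C\|\psi\|_0\,\|(\partial_t-\partial_Y-\ii L)\psi\|_0 .
\end{equation}
Taking $\psi=\varphi$ gives \eqref{eq:L2}, and with it uniqueness.

Let $\mathcal D=1-\Delta_{g(t)}$. The commutator of $\mathcal D$ with
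$\mathcal S=\partial_t-\partial_Y-\ii L$ is tame of order two. This is clear for
the first two terms, and for the third it is Proposition \ref{prop:linear}.
Therefore
\begin{equation*}
[\mathcal S,\mathcal D^j]
=\sum_{i=0}^{j-1}\mathcal D^i[\mathcal S,\mathcal D]\mathcal D^{j-1-i}
\end{equation*}
is tame of order $2j$, and so are $\mathcal D^jR$ and $\mathcal D^jQ$. It
follows that
\begin{equation}\label{eq:commuted}
\|\mathcal S\mathcal D^j\varphi\|_0\le C_j\bigl(\|\varphi\|_{2j}+\|\eta\|_{2j}
+[f]_{2j}(\|\varphi\|_0+\|\eta\|_0)\bigr).
\end{equation}
The operator $\mathcal D^j$ is uniformly elliptic. Its leading coefficients are
bounded in $C^1$, and its coefficients of order $2j-i$ are bounded by $C[f]_i$.
Thus
\begin{equation*}
\|\varphi\|_{2j}\le C_j\Bigl(\|\mathcal D^j\varphi\|_0
+\sum_{i=1}^{2j}[f]_i\|\varphi\|_{2j-i}\Bigr).
\end{equation*}
By interpolation,
$[f]_i\|\varphi\|_{2j-i}\le C([f]_{2j}\|\varphi\|_0)^{i/2j}
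\|\varphi\|_{2j}^{1-i/2j}$, so Young's inequality yields
\begin{equation}\label{eq:elliptic}
\|\varphi\|_{2j}\le C_j\bigl(\|\mathcal D^j\varphi\|_0
+[f]_{2j}\|\varphi\|_0\bigr).
\end{equation}
We use \eqref{eq:energy} with $\psi=\mathcal D^j\varphi$, insert
\eqref{eq:commuted}, \eqref{eq:elliptic} and \eqref{eq:L2}, and apply
Gr\"onwall's lemma. This gives
\begin{equation*}
\|\varphi\|_{T,2j}\le C_j\bigl(\|\eta\|_{T,2j}+[f]_{2j}\|\eta\|_{T,0}\bigr).
\end{equation*}
Taking $2j=s+2$ and reading $\partial_t\varphi$ from \eqref{eq:phi}, we arrive
at \eqref{eq:tameinv}.

To prove existence, restrict the integral defining $L$ to
$\lambda_1\le\lambda\le\lambda_0$. Then \eqref{eq:phi} is a transport equation
perturbed by an operator which is bounded on every $H^s$ and continuous in $t$.
It has a smooth solution, by Duhamel's formula, and the estimates above hold
uniformly in $\lambda_1$. The omitted part of $L$ has norm at most
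$C\eps\int_0^{\lambda_1}\omega\,d\lambda/\lambda$ from $H^2$ to $L^2$, and this
tends to zero with $\lambda_1$. By \eqref{eq:energy} the approximate solutions
converge in $C([0,T];L^2)$, and by interpolation in every $C([0,T];H^s)$. Their
limit solves \eqref{eq:phi}.
\end{proof}

We can now prove the main theorem. The iteration in the first step is the
standard one of Nash and Moser, in a form close to that of \cite{SR}. We give it
in full, since we need bounds in all norms that are uniform in $\alpha$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence.} Since $F_0$ solves \eqref{eq:SMCF}, Proposition
\ref{prop:expansion} gives
\begin{equation}\label{eq:residual}
\Phi(0)=-\eps\,\nu^TB^\alpha[F_0].
\end{equation}
In particular, $\|\Phi(0)\|_{T,2}\le C_*\eps$. Set
\begin{equation*}
\ell=r+2,\qquad \gamma=4\ell+2,\qquad \theta_0=(C_*\eps)^{-1/\gamma},\qquad
\theta_{j+1}=\theta_j^{3/2}.
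\end{equation*}
We take $\alpha$ so small that $\theta_0\ge2$. Let $P_j$ be the spectral
projection of $1-\Delta_{g_*}$ onto $[0,\theta_j^2]$. Starting from $f_0=0$,
define
\begin{equation*}
\Phi'(f_j)h_j=-\Phi(f_j),\qquad h_j(0)=0,\qquad f_{j+1}=f_j+P_jh_j .
\end{equation*}
We claim that, if $\theta_0$ is large enough, then for all $j$
\begin{equation}\label{eq:induction}
|f_j|_\ell\le\delta,\qquad \|\Phi(f_j)\|_{T,2}\le\theta_j^{-\gamma}.
\end{equation}
This holds for $j=0$. Suppose that it holds up to the index $j$, and let $s$ be
even. By \eqref{eq:N} we have $\|\Phi(f_i)\|_{T,s}\le C_s[f_i]_s$, so
\eqref{eq:tameinv} gives, for $i\le j$,
\begin{equation}\label{eq:hlow}
|h_i|_0\le C\theta_i^{-\gamma},\qquad |h_i|_s\le C_s(1+|f_i|_{s+\ell}).
\end{equation}
As $|P_ih_i|_{s+\ell}\le\theta_i^\ell|h_i|_s$, we get
$1+|f_{i+1}|_{s+\ell}\le C_s\theta_i^\ell(1+|f_i|_{s+\ell})$. Now
$\theta_0\cdots\theta_{j-1}\le\theta_j^2$, and $C_s^j/\theta_j$ is bounded
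independently of $j$ and of $\theta_0\ge2$. Hence
\begin{equation}\label{eq:hhigh}
|h_j|_s\le C_s\theta_j^{2\ell+1}\qquad\text{for every }s .
\end{equation}
By \eqref{eq:hlow},
$|f_{j+1}|_\ell\le C\sum_{i\le j}\theta_i^{\ell-\gamma}\le
C\theta_0^{\ell-\gamma}$, which is at most $\delta$ for large $\theta_0$. Since
$\Phi(f_j)+\Phi'(f_j)h_j=0$ and $N$ is regular, Taylor's formula gives
\begin{equation*}
\|\Phi(f_{j+1})\|_{T,2}\le C|(1-P_j)h_j|_\ell+C|P_jh_j|_\ell^2
\le C_s\theta_j^{3\ell+1-s}+C\theta_j^{2\ell-2\gamma}.
\end{equation*}
We have $2\ell-2\gamma=-3\gamma/2-1$, and we fix an even
$s\ge3\ell+2+3\gamma/2$. The right-hand side is then at most
$C\theta_j^{-1}\theta_{j+1}^{-\gamma}$. This proves \eqref{eq:induction} for
large $\theta_0$, that is, for $\alpha\le\bar\alpha$.

Interpolating between the first bound in \eqref{eq:hlow} and \eqref{eq:hhigh},
the latter with a very large index, we find
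$|h_j|_s\le C_s\theta_j^{-3\gamma/4}$ for every $s$. So $f_j$ converges in all
the norms $|\cdot|_s$ to a function $f^\alpha$, with
\begin{equation*}
\Phi(f^\alpha)=0,\qquad f^\alpha(0)=0,\qquad
|f^\alpha|_s\le C_s\theta_0^{-3\gamma/4}\le C_s\eps^{3/4}.
\end{equation*}
Thus $F^\alpha=F_0+\nu f^\alpha$ solves \eqref{eq:membrane} on $[0,T]$.

\emph{The rate.} From now on we write $\Phi_\alpha$ for $\Phi$. By Taylor's
formula and \eqref{eq:residual},
\begin{equation}\label{eq:first}
\bigl\|\Phi_\alpha'(0)f^\alpha-\eps\,\nu^TB^\alpha[F_0]\bigr\|_{T,s}
\le C_s|f^\alpha|_{s+r}^2\le C_s\eps^{3/2}.
\end{equation}
Proposition \ref{prop:inverse} now gives $|f^\alpha|_s\le C_s\eps$ for every
$s$, which is \eqref{eq:rate}.

\emph{The first correction.} Let $\Phi_0$ be defined by \eqref{eq:Phi} with $JH$
in place of $\eps U^\alpha$, so that $\Phi_0(f)=0$ is the flow \eqref{eq:SMCF}.
Since $B^\alpha$ is regular,
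\begin{equation*}
\|(\Phi_\alpha'(0)-\Phi_0'(0))h\|_{T,s}\le C_s\eps|h|_{s+r}.
\end{equation*}
The functions $\tilde f^\alpha=f^\alpha/\eps$ are bounded in all norms. By
\eqref{eq:first} and the convergence of $B^\alpha[F_0]$, it follows that
$\Phi_\alpha'(0)(\tilde f^\alpha-\tilde f^{\alpha'})\to0$ in every
$\|\cdot\|_{T,s}$, as $\alpha,\alpha'\to0$. By \eqref{eq:tameinv},
$\tilde f^\alpha$ is Cauchy in every $|\cdot|_s$. Its limit $\tilde f$ satisfies
$\tilde f(0)=0$ and $\Phi_0'(0)\tilde f=\nu^TB[F_0]$, as claimed.

\emph{Uniqueness.} Let $F_1$ and $F_2$ solve \eqref{eq:membrane} and describe
the same oriented submanifold at a time $t_0$. We take $F_1$ as the reference
family in Section \ref{sec:velocity}, so that $N[0]=0$. For $t$ close to $t_0$,
a reparametrization gives $F_2=F_1+\nu f$, with $f(t_0)=0$ and
$\partial_tf=N[f]$. Since $N[0]=0$, Taylor's formula and interpolation yield
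\begin{equation*}
\|(\Phi_\alpha'(0)f)(t)\|_0\le C\|f(t)\|_r^2\le C\|f(t)\|_{2r}\|f(t)\|_0 .
\end{equation*}
The norm $\|f(t)\|_{2r}$ is bounded. By \eqref{eq:L2} and Gr\"onwall's lemma,
$f=0$ on some interval $[t_0,t_0+t_1]$. The set of times at which the two
membranes coincide is closed, so they coincide on all of $[0,T]$.
\end{proof}

Finally, we show that the rate in \eqref{eq:rate} is attained.

\begin{proposition}\label{prop:sphere}
Let $F_0(0)$ be a round sphere of radius $\varrho$ in a hyperplane of $\R^n$.
There is a constant $c=c(n,w)$ such that the Hausdorff distance between
$F^\alpha(t,M)$ and $F_0(t,M)$ equals
\begin{equation*}
\frac{t}{\varrho\log(1/\alpha)}\,\bigl|d\log\varrho+c+o(1)\bigr|,
\qquad\text{as }\alpha\to0 .
\end{equation*}
In particular, the rate \eqref{eq:rate} is exact for all radii but one.
\end{proposition}

\begin{proof}
Let $S_\varrho$ denote the sphere, and let $\mathbf n$ be the unit normal to the
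hyperplane for which $JH=(d/\varrho)\mathbf n$. The vector $z$ lies in the
hyperplane, so $J(y)z$ is parallel to $\mathbf n$. By rotational symmetry,
$U^\alpha[S_\varrho]$ is a constant multiple of $\mathbf n$. Hence both flows
are uniform translations along $\mathbf n$. Proposition \ref{prop:expansion}
gives $4\pi U^\alpha[S_1]=(d\log(1/\alpha)+c+o(1))\mathbf n$, and by scaling
$U^\alpha[S_\varrho]=\varrho^{-1}U^{\alpha/\varrho}[S_1]$. Therefore
\begin{equation*}
\eps U^\alpha[S_\varrho]-JH
=\frac{d\log\varrho+c+o(1)}{\varrho\log(1/\alpha)}\,\mathbf n .\qedhere
\end{equation*}
\end{proof}

\section*{Appendix}
\setcounter{section}{1}\setcounter{theorem}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{\Alph{section}}

\subsection{Vortex membranes as weak solutions of the Euler-$\alpha$ equations}

Here we prove Proposition \ref{prop:weak}. The parameter $\alpha$ is fixed, and
we write $\Sigma=F(M)$.

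\begin{proof}
Using $1-e^{-\sigma/\alpha^2}\le(\sigma/\alpha^2)^{3/4}$ in \eqref{eq:heat}, we
obtain $|\nabla^jK^\alpha(z)|\le C\alpha^{-3/2}|z|^{3/2-d-j}$ for $j=1,2$.
Integration over the $d$-dimensional manifold $\Sigma$ shows that $u$ is
continuous, that $u\circ F=U^\alpha[F]$, and that
\begin{equation*}
|\nabla u(X)|\le C\alpha^{-3/2}\dist(X,\Sigma)^{-1/2},\qquad
|v(X)|\le C\dist(X,\Sigma)^{-1}.
\end{equation*}
Since $\Sigma$ has codimension two, $\nabla u\in L^3_{loc}$ and
$v\in L^{3/2}_{loc}$. Clearly $v=(1-\alpha^2\Delta)u$, and both fields are
divergence free because $J$ is antisymmetric. As $M$ has no boundary, Stokes'
theorem gives $\partial_lq_{ij}+\partial_iq_{jl}+\partial_jq_{li}=0$ for
$q=F_*(J\mu)$. Together with $v=-G*\diver q$, this yields
$\partial_jv_i-\partial_iv_j=q_{ij}$.

Let $\Psi=G*\zeta$ and $\Omega_{ij}=\partial_j\Psi_i-\partial_i\Psi_j$. Then
$\diver\Omega=-\zeta$ and
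$\int v\cdot\zeta\,dX=\frac12\int_MJ:\Omega(F)\,d\mu$. By
\eqref{eq:membrane} we have $J\partial_\tau F=Ju(F)$, so Lemma
\ref{lem:variation} gives
\begin{equation}\label{eq:A1}
\frac{d}{d\tau}\int v\cdot\zeta\,dX=-\int_MJu(F)\cdot\zeta(F)\,d\mu .
\end{equation}
On the other hand, let $v^\sigma$ and $q^\sigma$ be mollifications of $v$ and
$q$. Since $u$ and $\zeta$ are divergence free, an integration by parts shows
that
\begin{equation*}
\int\bigl(v^\sigma\cdot(u\cdot\nabla)\zeta
-v^\sigma\cdot(\zeta\cdot\nabla)u\bigr)\,dX
=-\int q^\sigma_{ij}\,u_j\,\zeta_i\,dX .
\end{equation*}
As $\sigma\to0$, the left-hand side tends to the right-hand side of
\eqref{eq:weak}, because $v^\sigma\to v$ in $L^{3/2}_{loc}$. The right-hand side
tends to that of \eqref{eq:A1}, because $u$ is continuous. This proves
\eqref{eq:weak}.
\end{proof}

\end{document}
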